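\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\geq{\geqslant}
\def\leq{\leqslant}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\lP}{\mathtt P}
\newcommand{\lQ}{\mathtt Q}
\newcommand{\lS}{\mathtt S}
\newcommand{\lT}{\mathtt T}
\newcommand{\lH}{\mathtt H}
\newcommand{\fx}{\mathsf x}
\newcommand{\fy}{\mathsf y}
\newcommand{\fs}{\mathsf s}
\newcommand{\ft}{\mathsf t}
\newcommand{\om}{\overline m}
\newcommand{\um}{\underline m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

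\begin{document}

\title[Large deviations for matrix products and multi-type BPREs]
{Failure of the large deviation principle for eigenvalues of random matrix products, and Cram\'er's expansion for multi-type branching processes in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random walk associated with a multi-type branching process in a random environment is a product of random matrices. Sert proved a large deviation principle for the singular values of random matrix products and conjectured that it also holds for the eigenvalues. We disprove this conjecture in $SL_d(\RR)$ for every $d\geq3$. For a finitely supported Zariski dense law, the eigenvalues satisfy no large deviation principle at all, and when $d\geq4$ neither does the spectral radius. In the positive direction, we prove the principle for the Perron root of non-negative matrices. We also obtain Cram\'er's expansion for the spectral radius, and for the population size of a supercritical multi-type process which may die out and whose mean matrices may have zero entries.
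\end{abstract}

\maketitle

\section{Introduction and main results}

Branching processes in a random environment (BPRE) go back to Smith and Wilkinson \cite{SW} and to Athreya and Karlin \cite{AK}. In the supercritical case with one type, the logarithm of the population size stays close to the associated random walk, and much of the literature asks how far this comparison extends to rare events. Large deviation principles were obtained in \cite{BB09,HL,BB13}. Grama, Liu and Miqueu \cite{GLM} used harmonic moments to show that the Berry--Esseen bound and Cram\'er's expansion pass from the walk to the population; see \cite{BD,CZ} for later developments.

With several types the associated walk is a product of random matrices, and growth can be read from its norm, from its eigenvalues, or from the population itself. We examine whether these quantities have the same deviations. Near the mean they do, in the precise sense of Cram\'er's expansion. Our main result is that far from the mean the norm and the eigenvalues can behave differently, contrary to a conjecture of Sert \cite{Sert}.

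The model with $d$ types is the following. The environment $\xi=(\xi_0,\xi_1,\dots)$ is an i.i.d.\ sequence. Starting from a fixed $Z_0\in\mathbb N^d\setminus\{0\}$, put
\[
Z_{n+1}=\sum_{i=1}^d\sum_{l=1}^{Z_n(i)}N^i_{n,l},\qquad n\geq0 .
\]
Given $\xi$, the offspring vectors $N^i_{n,l}\in\mathbb N^d$ are independent, with laws depending only on $i$ and $\xi_n$. We write $\PP_\xi,\EE_\xi$ for the quenched law and expectation and $\PP,\EE$ for the annealed ones. Let $M_n$ be the matrix whose $i$-th column is $\EE_\xi N^i_{n,1}$, and set
\begin{equation}\label{Gn}
G_{k,n}=M_{n-1}\cdots M_k,\qquad G_n=G_{0,n},
\end{equation}
so that $\EE_\xi Z_n=G_nZ_0$. We keep the notation \eqref{Gn} for any i.i.d.\ sequence $(M_n)$ of real matrices, non-negative or not, and call $\mu$ the law of $M_0$. The Euclidean norm and its operator norm are denoted by $\|\cdot\|$, the $\ell^1$ norm of a vector by $|\cdot|$, and the spectral radius by $\rho$. The constants $C>0$ and $\varrho\in(0,1)$ may change at each occurrence.

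For an invertible matrix $g$, let $\kappa(g)$ and $\lambda(g)$ be the vectors of the logarithms of its singular values and of the moduli of its eigenvalues, in non-increasing order (the Cartan and Jordan projections). Call a law $\mu$ on $SL_d(\RR)$ \emph{Zariski dense} if its support generates a Zariski dense semigroup. Recall that random vectors $U_n$ satisfy a \emph{weak large deviation principle} (LDP) with rate function $I$ if
\begin{equation}\label{LDP}
\liminf_{n\to\infty}\frac1n\log\PP(U_n\in O)\geq-\inf_OI,\qquad
\limsup_{n\to\infty}\frac1n\log\PP(U_n\in D)\leq-\inf_DI
\end{equation}
for all open $O$ and compact $D$. For bounded sequences this is the usual LDP.

Sert \cite{Sert} proved that $\kappa(G_n)/n$ satisfies a weak LDP for every Zariski dense $\mu$. He conjectured \cite[Conjecture 6.2]{Sert} that $\lambda(G_n)/n$ satisfies it too, with the same rate function. Boulanger, Mathieu, Sert and Sisto \cite{BMSS} confirmed this for finitely supported laws on groups of rank one, such as $SL_2(\RR)$. We show that it is false in every higher dimension. Put
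\[
F(g)=\begin{cases}\log\|g\| & \text{if } d\geq4,\\[2pt] \frac12\log\big(\|g\|\,\|g^{-1}\|\big)&\text{if } d=3,\end{cases}
\qquad
F_\infty(g)=\begin{cases}\log\rho(g) & \text{if } d\geq4,\\[2pt] \frac12\log\big(\rho(g)\rho(g^{-1})\big)&\text{if } d=3.\end{cases}
\]
Thus $F(g)$ and $F_\infty(g)$ are the values of one linear form at $\kappa(g)$ and at $\lambda(g)$.

\begin{theorem}\label{main}
For every $d\geq3$ there are a Zariski dense law $\mu$ on $SL_d(\RR)$ with at most eight atoms, and a number $a\geq0$, equal to $0$ if $d\geq4$, such that for all large $n$,
\begin{align}
\PP\big(F_\infty(G_n)\leq(a+\tfrac12)n\big)&\geq 3^{-n} &&\text{if $n$ is even,}\label{m1}\\
\PP\big(F_\infty(G_n)\leq(a+1)n\big)&\leq 3.5^{-n} &&\text{if $n$ is odd,}\label{m2}\\
\PP\big(F(G_n)\leq(a+1)n\big)&\leq 3.5^{-n} &&\text{in both cases.}\label{m3}
\end{align}
Consequently $\lambda(G_n)/n$ satisfies no weak LDP, whatever the rate function. If $d\geq4$, the same is true of $n^{-1}\log\rho(G_n)$.
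\end{theorem}

The conjecture is not repaired by excluding periodicity: it remains false when the identity is added to the support of $\mu$ (Remark \ref{lazy}). We do not know whether the spectral radius alone can fail the LDP when $d=3$.

The idea of the proof is as follows. We choose matrices for which slow growth forces each stretch of the random word to be a mirror image of the preceding one. The eigenvalues depend only on the cyclic word, so a stretch of length about $n/2$ can be chosen freely and copied around the circle, provided that $n$ is even. The norm sees the two ends of the word, and there each free choice has to be paid for by growth.

The phenomenon already occurs for the mean matrices of a BPRE, at the level of the second eigenvalue.

\begin{corollary}\label{second}
There is a BPRE with five types, finitely many environmental states and strictly positive mean matrices for which $\lambda_2(G_n)/n$ satisfies no LDP.
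\end{corollary}

The leading eigenvalue of the mean matrix behaves better. Note that $n^{-1}\log\rho(G_n)$ is the Malthusian parameter of the process in which $\xi_0,\dots,\xi_{n-1}$ is repeated periodically. We use the condition of Hennion \cite{Hen}.

\medskip\noindent\textbf{A1.} Almost surely $M_0$ is non-negative and has no zero row or column. For some $n_0$, all the entries of $G_{n_0}$ are positive with positive probability.

\begin{theorem}\label{perron}
Assume \textbf{A1}, and that the non-zero entries of $M_0$ lie in a fixed compact subset of $(0,\infty)$. Then $n^{-1}\log\rho(G_n)$ and $n^{-1}\log\|G_n\|$ satisfy the LDP with the same rate function.
\end{theorem}

For earlier results, under a Furstenberg--Kesten type condition which makes the entries of $M_0$ comparable, see \cite{XGLpos}.

We turn to deviations near the mean. Let $m^i=\EE_\xi|N^i_{0,1}|$, and consider the following two conditions.

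\medskip\noindent\textbf{A2.} There are $s_0>0$ and $p\in(1,2]$ such that, for each type $i$,
\[
\EE (m^i)^{s_0}<\infty\qquad\text{and}\qquad \EE\big(|N^i_{0,1}|/m^i\big)^p<\infty .
\]

\noindent\textbf{A3.} We have $d\geq2$, $M_0\in GL_d(\RR)$ and $\EE\max(\|M_0\|,\|M_0^{-1}\|)^{s_0}<\infty$ for some $s_0>0$. The semigroup generated by the support of $\mu$ preserves no finite union of proper non-zero subspaces, and contains a matrix with a simple dominant eigenvalue.

\medskip
Under \textbf{A1}--\textbf{A2}, or under \textbf{A3}, the limit $\psi(s)=\lim n^{-1}\log\EE\|G_nx\|^s$ exists for small real $s$ and is analytic. It does not depend on the vector $x\neq0$, which is taken non-negative in the first case. Put $\gamma=\psi'(0)$ and $\sigma^2=\psi''(0)$; under \textbf{A3} one always has $\sigma>0$ (see \cite{LP,BQ,XGL22}). When $\sigma>0$, the Cram\'er series $\mathscr L$ is defined for small $t$ by
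\begin{equation}\label{series}
\psi(s)-s\psi'(s)=-\frac{t^2}2+t^3\mathscr L(t),\qquad\text{where }\ \psi'(s)=\gamma+\sigma t .
\end{equation}
We say that a sequence $(Y_n)$ \emph{satisfies Cram\'er's expansion} if there is $c>0$ such that, for both choices of sign, as $n\to\infty$ and uniformly in $0\leq x\leq c\sqrt n$,
\begin{equation}\label{cramer}
\frac{\PP\Big(\pm\frac{Y_n-n\gamma}{\sigma\sqrt n}>x\Big)}{1-\Phi(x)}
=\exp\Big\{\pm\frac{x^3}{\sqrt n}\mathscr L\Big(\pm\frac x{\sqrt n}\Big)\Big\}\Big[1+O\Big(\frac{1+x}{\sqrt n}\Big)\Big],
\end{equation}
where $\Phi$ is the standard normal distribution function.

\begin{theorem}\label{cramerZ}
Assume \textbf{A1}, \textbf{A2}, $\gamma>0$ and $\sigma>0$. Then the process survives with positive probability, and $\log|Z_n|$, conditioned on $Z_n\neq0$, satisfies Cram\'er's expansion.
\end{theorem}

\begin{theorem}\label{cramerrho}
Under \textbf{A3}, both $\log\rho(G_n)$ and $\log\|G_n\|$ satisfy Cram\'er's expansion.
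\end{theorem}

Theorem \ref{cramerZ} contains Theorem 1.3 of \cite{GLM}. Its closest predecessor with several types is due to Grama, Liu and Pin \cite{GLP}, who work with a Furstenberg--Kesten type condition and without extinction.

For the vector norm $\|G_nx\|$, the expansion was proved by Xiao, Grama and Liu \cite{XGL22}. For the operator norm and the spectral radius, the same authors \cite{XGL21} obtained the range $x=o(n^{1/6})$. Recent local limit theorems and Berry--Esseen bounds can be found in \cite{GQX,CSXZ}. The laws of Theorem \ref{main} satisfy \textbf{A3}. So, for $d\geq4$, the norm and the spectral radius of these products have the same exponential rates on a neighbourhood of $\gamma$, and different ones further below.

Section \ref{sec2} contains the proofs of Theorem \ref{main}, Corollary \ref{second} and Theorem \ref{perron}, and is independent of the rest. Harmonic moments of the population size are estimated in Section \ref{sec3}. The two expansions are proved in Section \ref{sec4}.

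\section{Large deviations of the eigenvalues}\label{sec2}

In Section \ref{s21} we count the words which consist almost entirely of mirror images. Section \ref{s22} collects estimates for products of matrices, and Section \ref{s23} constructs matrices whose products detect mirror images. The theorems are proved in Sections \ref{s24} and \ref{s25}.

\subsection{A counting lemma}\label{s21}

Our alphabet has four \emph{common} letters $\lP_0,\lP_1,\lQ_0,\lQ_1$ and four \emph{rare} letters $\lS,\lT,\lH_0,\lH_1$. The last two are used only when $d\geq4$, to ensure Zariski density. The \emph{radius} of an occurrence of $\lS$, respectively $\lT$, in a word is the largest $r\geq0$ such that this occurrence is the centre of a factor
\[
\lP_{i_r}\cdots\lP_{i_1}\,\lS\,\lQ_{i_1}\cdots\lQ_{i_r},\qquad\text{respectively}\qquad
\lQ_{i_r}\cdots\lQ_{i_1}\,\lT\,\lP_{i_1}\cdots\lP_{i_r}.
\]
The letters $\lH_0,\lH_1$ have radius $0$.

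For a word $w$, let $k(w)$ be the number of rare letters. Let $R_\lS(w)$ and $R_\lT(w)$ be the sums of the radii of the occurrences of $\lS$ and of $\lT$, and put $R=R_\lS+R_\lT$. Finally, let $R_c(w)$ be the sum of the radii over one period of the periodic word $\cdots www\cdots$. Clearly
\begin{equation}\label{Rc}
R(w^j)\leq jR_c(w),\qquad j\geq1 .
\end{equation}

\begin{lemma}\label{count}
There is $\varepsilon\in(0,1)$ such that, for all large $n$, at most $1.1^n$ words of length $n$ satisfy $k(w)\leq\varepsilon n$ and $R(w)\geq(1-\varepsilon)n$. For all large odd $n$, the same holds with $R_c$ in place of $R$.
\end{lemma}

\begin{proof}
For each rare letter, at position $s$ and of radius $r$, join $s-i$ to $s+i$ for $1\leq i\leq r$. Every edge joins a letter $\lP_j$ and a letter $\lQ_j$ with the same index, and passes over exactly one rare letter, which sits at its midpoint. Hence each position has at most one edge going to the right and at most one going to the left.

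For the finite word $w$ we obtain a graph with $n$ vertices and $R(w)$ edges. It has no cycle, since the leftmost vertex of a cycle would have two edges going to the right.

For the periodic word we obtain a graph on $\ZZ$ and, modulo $n$, a multigraph with $n$ vertices and $R_c(w)$ edges. Suppose that the latter has a cycle. It lifts to an increasing path $(i_l)_{l\in\ZZ}$. The midpoints $s_l=(i_{l-1}+i_l)/2$ enumerate the positions of all the rare letters, and these letters are alternately $\lS$ and $\lT$. With $k=k(w)$ we have $s_{l+k}=s_l+n$, so $k$ is even. Since $i_{l+2}-i_l=2(s_{l+2}-s_{l+1})$, it follows that
\[
i_{jk}=i_0+j\Delta\quad(j\geq 1),\qquad\text{where }\ \Delta=2\sum_{l=1}^{k/2}(s_{2l}-s_{2l-1}).
\]
But $s_0+jn<i_{jk}<s_1+jn$ for all $j$. Therefore $n=\Delta$ is even. So there is no cycle when $n$ is odd.

In both cases of the lemma the graph is thus a forest with at least $(1-\varepsilon)n$ edges, and it has at most $\varepsilon n$ components. One letter in each component determines the word. The graph is determined by the positions of the rare letters and by their radii, whose sum is at most $n$. The number of words is therefore at most
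\[
8^{\varepsilon n}\sum_{k\leq\varepsilon n}\binom nk\binom{n+k}k ,
\]
which is less than $1.1^n$ for small $\varepsilon$ and large $n$.
\end{proof}

\subsection{Auxiliary results}\label{s22}

The first lemma is a quantitative form of the classical ping-pong argument (compare \cite{Tits,BQ}).

\begin{lemma}\label{ping}
Let $c\in(0,1]$ and $r\geq0$. In a Euclidean space, let $v_0,\dots,v_r$ and $u_1,\dots,u_{r+1}$ be vectors of norm at most $1$ with $|\langle v_i,u_{i+1}\rangle|\geq c$ for $0\leq i\leq r$. Let $B_1,\dots,B_r$ be linear maps with $\|B_i-u_iv_i^{T}\|\leq c^2/8$. Then $B=B_1\cdots B_r$ satisfies
\[
|\langle v_0,Bu_{r+1}\rangle|\geq\max\big\{(c/2)^{r+1},\ c^2\|B\|/16\big\}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal C_i=\{z:|\langle v_i,z\rangle|\geq c\|z\|/2\}$. If $z\in\mathcal C_i$ and $b=\langle v_i,z\rangle$, then $\|B_iz-bu_i\|\leq c|b|/4$. Hence
\[
|\langle v_{i-1},B_iz\rangle|\geq\tfrac34c|b|,\qquad\|B_iz\|\leq\tfrac54|b|,
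\]
and so $B_iz\in\mathcal C_{i-1}$. By induction, for $z\in\mathcal C_r$ we have $Bz\in\mathcal C_0$ and $|\langle v_0,Bz\rangle|\geq(3c/4)^r|\langle v_r,z\rangle|$. This gives the first bound.

The closed ball with centre $u_{r+1}$ and radius $c/4$ lies in $\mathcal C_r\setminus\{0\}$. So the linear form $\varphi(z)=\langle v_0,Bz\rangle$ has constant sign on this ball, and by symmetry $|\varphi|\leq2|\varphi(u_{r+1})|$ there. As $Bz\in\mathcal C_0$, we get $\|Bz\|\leq4|\varphi(u_{r+1})|/c$ on the ball. Thus $\|B\|\leq16|\varphi(u_{r+1})|/c^2$.
\end{proof}

Let $\FF$ be the free group on five generators $\fx_0,\fx_1,\fy,\fs,\ft$. We call the generators and their inverses \emph{symbols}, and write $|f|$ for the reduced length of $f\in\FF$. Assign to the ten symbols $\alpha$ the unit vectors $e_\alpha\in\RR^2$ of arguments $j\pi/10$, $0\leq j\leq9$, in such a way that $e_{\alpha^{-1}}\perp e_\alpha$. Add a dummy symbol $*$, which cancels with nothing, and let $e_*$ be the unit vector of argument $\pi/20$. Then
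\begin{equation}\label{angle}
|\langle e_\alpha,e_\beta\rangle|\geq c_0:=\sin(\pi/20)\qquad\text{whenever the word $\alpha\beta$ is reduced.}
\end{equation}
Set $c_1=c_0^3/16$ and fix $\Lambda\geq\Lambda_0:=4/c_1$. The formula
\[
A_\alpha=\Lambda\,e_\alpha e_\alpha^T+\Lambda^{-1}e_{\alpha^{-1}}e_{\alpha^{-1}}^T
\]
defines a homomorphism $f\mapsto A_f$ from $\FF$ to $SL_2(\RR)$. Lemma \ref{ping}, applied to the matrices $A_\alpha/\Lambda$, shows that if the word $\alpha f\beta$ is reduced ($\alpha$ or $\beta$ may be $*$), then
\begin{equation}\label{schottky}
|\langle e_\alpha,A_fe_\beta\rangle|\geq\max\big\{(c_0/2)^{|f|+1}\Lambda^{|f|},\ c_0^2\|A_f\|/16\big\}.
\end{equation}

To a word $w$ without the letters $\lH_0,\lH_1$ we associate $\overline w\in\FF$ by the substitution
\begin{equation}\label{subst}
\lP_i\mapsto\fx_i,\qquad\lQ_i\mapsto\fy^{-1}\fx_i^{-1}\fy,\qquad\lS\mapsto\fs\fy,\qquad\lT\mapsto\fy^{-1}\ft .
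\end{equation}
A \emph{block} is an element $f\fs f^{-1}$, where $f$ is a possibly empty product of the symbols $\fx_0,\fx_1$.

\begin{lemma}\label{reduced}
If $w$ has length $n$, the reduced form of $\overline w$ has length at most $3n$ and can be written $f_0\alpha_1f_1\cdots\alpha_rf_r$, where:
\begin{itemize}
\item[(i)] each $f_i$ is empty or a block, and $\sum_i|f_i|\geq2R_\lS(w)$;
\item[(ii)] each $\alpha_i$ is one of $\fx_0^{\pm1},\fx_1^{\pm1},\fy^{\pm1},\ft$, and exactly $n-k(w)-2R_\lS(w)$ of them are of the form $\fx_j^{\pm1}$;
\item[(iii)] the word $\alpha_1\cdots\alpha_r$ is reduced.
\end{itemize}
\end{lemma}

\begin{proof}
Make the substitution \eqref{subst} and delete the factors $\fy\fy^{-1}$. In the resulting word no two symbols $\fy^{\pm1}$ are adjacent, and
\begin{itemize}
\item the symbols $\fx_0,\fx_1,\fy,\ft$ can be followed only by $\fx_0,\fx_1,\fy^{-1},\fs$;
\item the symbols $\fx_0^{-1},\fx_1^{-1},\fy^{-1},\fs$ can be followed only by $\fx_0^{-1},\fx_1^{-1},\fy,\ft$.
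\end{itemize}
In particular this word is reduced. An occurrence of $\lS$ of radius $l$ produces a maximal block, of length $2l+1$. These blocks are disjoint. By the two rules, a block can be preceded only by $\fx_0,\fx_1,\fy,\ft$ and followed only by $\fx_0^{-1},\fx_1^{-1},\fy,\ft$. So no two blocks are adjacent. By maximality, the two neighbours of a block are not inverse to each other.
\end{proof}

There is a symmetry between $\lS$ and $\lT$. Let $\widetilde w$ be the word $w$ read backwards, with $\lS$ and $\lT$ exchanged. Let $\vartheta$ be the automorphism of $\FF$ given by $\fx_i\mapsto\fx_i^{-1}$, $\fy\mapsto\fy$, $\fs\mapsto\ft^{-1}$, $\ft\mapsto\fs^{-1}$; it permutes the symbols. From the definitions,
\begin{equation}\label{sym}
\overline w^{\,-1}=\vartheta\big(\overline{\widetilde w}\big),\qquad R_\lS(\widetilde w)=R_\lT(w).
\end{equation}

\subsection{Construction of the matrices}\label{s23}

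Once a matrix has been assigned to each letter, $g_w$ denotes the product along the word $w$. We call a word \emph{perfect} if it has the form
\[
w=\lP_{i_r}\cdots\lP_{i_1}\,\lS\,\lQ_{i_1}\cdots\lQ_{i_r}\,\lT .
\]
In this case $\overline w=f\fs f^{-1}\ft$, with $f=\fx_{i_r}\cdots\fx_{i_1}$.

\begin{lemma}\label{matrices}
There is an absolute constant $K$ with the following property. Let $d\geq3$ and $\Lambda\geq\Lambda_0$. Put $a=0$ if $d\geq4$ and $a=\log\Lambda$ if $d=3$. One can assign to the letters matrices of $SL_d(\RR)$ which generate a Zariski dense semigroup, in such a way that every word $w$ of length $n\geq1$ satisfies
\begin{equation}\label{lower}
F(g_w)\geq an+\big(n-R(w)-2k(w)\big)\log\Lambda-Kn,
\end{equation}
and every perfect word of length $n$ satisfies
\begin{equation}\label{upper}
F_\infty(g_w)\leq an+\log\Lambda .
\end{equation}
\end{lemma}

\begin{proof}[Proof for $d\geq4$]
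For $f\in\FF$, let $f'$ and $f''$ be obtained by setting $\fs=1$ and $\ft=1$ respectively. For words without $\lH_0,\lH_1$ define
\[
g_w=A_{\overline w'}\oplus A_{\overline w''}\oplus I_{d-4}.
\]
If $w$ is perfect, then $\overline w'=\ft$ and $\overline w''=f\fs f^{-1}$. So $\rho(g_w)=\Lambda$, which is \eqref{upper}.

Lemma \ref{reduced} and \eqref{sym} give $|\overline w'|\geq n-k(w)-2R_\lS(w)$ and $|\overline w''|\geq n-k(w)-2R_\lT(w)$. The two largest singular values of $g_w$ are $\|A_{\overline w'}\|$ and $\|A_{\overline w''}\|$. Let $e\in\wedge^2\RR^d$ be the exterior product of the copies of $e_*$ in the two planes. By \eqref{schottky}, with $c_2=(c_0^2/16)^2$,
\begin{equation}\label{wedge}
\begin{aligned}
\|\wedge^2g_w\|&\geq(c_0/2)^{6n+2}\Lambda^{2(n-k(w)-R(w))},\\
|\langle e,\wedge^2g_w\,e\rangle|&=|\langle e_*,A_{\overline w'}e_*\rangle|\,|\langle e_*,A_{\overline w''}e_*\rangle|\geq c_2\|\wedge^2g_w\| .
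\end{aligned}
\end{equation}
These bounds also hold for the empty word.

We now choose the matrices of $\lH_0$ and $\lH_1$ in the open set
\[
\mathcal O=\Big\{h\in SL_d(\RR):\ \Big\|\frac{\wedge^2h}{\|\wedge^2h\|}-ee^T\Big\|<\frac{c_2^2}8\Big\}.
\]
Take an orthonormal basis beginning with the two copies of $e_*$, and let $E_{ij}$ be the matrix units in this basis. The set $\mathcal O$ contains $\diag(t,t,t^{-2/(d-2)},\dots,t^{-2/(d-2)})$ for large $t$. So it contains a positive diagonal matrix $h_0$ whose first $d-1$ entries are multiplicatively independent. The powers of $h_0$ are Zariski dense in the diagonal subgroup. Let $h_1=bh_0b^{-1}\in\mathcal O$, where $b$ is close to the identity and $bE_{11}b^{-1}$ has no zero entry.

The Zariski closure of the semigroup generated by $h_0,h_1$ is a group. Its Lie algebra contains the traceless diagonal matrices and $bE_{11}b^{-1}-I/d$. Being stable under conjugation by diagonal matrices, it contains every $E_{ij}$ with $i\neq j$. So this group is $SL_d(\RR)$. We assign $h_i$ to $\lH_i$.

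Write an arbitrary word as $w=w_0\lH_{j_1}w_1\cdots\lH_{j_r}w_r$, where the $w_i$ contain neither $\lH_0$ nor $\lH_1$. By \eqref{wedge}, Lemma \ref{ping} applies with $c=c_2$, $v_i=e$ and
\[
u_i=\frac{\wedge^2g_{w_{i-1}}e}{\|\wedge^2g_{w_{i-1}}\|},\qquad
B_i=\frac{\wedge^2g_{w_{i-1}}}{\|\wedge^2g_{w_{i-1}}\|}\,\frac{\wedge^2h_{j_i}}{\|\wedge^2h_{j_i}\|}.
\]
Since $\|\wedge^2h_j\|\geq1$, we obtain
\[
\|g_w\|^2\geq\|\wedge^2g_w\|\geq(c_2/2)^{r+1}\prod_{i=0}^r\|\wedge^2g_{w_i}\| .
\]
Both $R$ and the number of common letters are additive over the pieces $w_i$. So the first bound in \eqref{wedge} gives \eqref{lower}.
\end{proof}

\begin{proof}[Proof for $d=3$]
Here the roles of the two planes are played by $g_w$ and $g_w^{-1}$. Identify $\RR^3$ with the space of symmetric $2\times2$ matrices $U$, with scalar product $\tr(UU')$. For $A\in SL_2(\RR)$ and any $2\times2$ matrix $X$, put
\[
\pi(A)U=AUA^T,\qquad\Theta(X)U=XU+UX^T .
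\]
With $E_\alpha=e_\alpha e_\alpha^T$, direct computation gives $\|\Theta(X)\|\leq2\|X\|$ and
\begin{equation}\label{theta}
\begin{aligned}
\pi(A)\Theta(X)\pi(A)^{-1}&=\Theta(AXA^{-1}),\\
\langle E_\alpha,\Theta(X)E_\beta\rangle&=2\langle e_\alpha,e_\beta\rangle\langle e_\alpha,Xe_\beta\rangle .
\end{aligned}
\end{equation}
In an orthonormal basis whose first and last vectors are $E_\alpha$ and $E_{\alpha^{-1}}$,
\begin{equation}\label{diag}
\pi(A_\alpha)=\diag(\Lambda^2,1,\Lambda^{-2}),\qquad
\Theta(A_\alpha^{-1})^{-1}=\diag\Big(\frac\Lambda2,\frac1{\Lambda+\Lambda^{-1}},\frac1{2\Lambda}\Big).
\end{equation}
Define a homomorphism $\chi:\FF\to GL_3(\RR)$ by
\[
\chi(\fx_i)=\pi(A_{\fx_i}),\quad\chi(\fy)=\pi(A_\fy),\quad\chi(\fs)=\Theta(A_\fs),\quad\chi(\ft)=\Theta(A_\ft^{-1})^{-1}.
\]
Let $g_w$ be the multiple of $\chi(\overline w)$ with determinant $1$. This normalization changes neither $F$ nor $F_\infty$.

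Decompose $\overline w$ as in Lemma \ref{reduced}, and put $\alpha_0=\alpha_{r+1}=*$ and $C_i=\chi(f_i)$. By \eqref{theta}, $C_i=\Theta(A_{f_i})$ if $f_i$ is a block, while $C_i=\frac12\Theta(A_{f_i})$ if $f_i$ is empty. Both $\alpha_i\alpha_{i+1}$ and $\alpha_if_i\alpha_{i+1}$ are reduced. So \eqref{angle}, \eqref{schottky} and \eqref{theta} give
\[
|\langle E_{\alpha_i},C_iE_{\alpha_{i+1}}\rangle|\geq c_1\|C_i\|,\qquad
\|C_i\|\geq c_0(c_0/2)^{|f_i|+1}\Lambda^{|f_i|}.
\]
By \eqref{diag}, for $1\leq i\leq r$ the map $\chi(\alpha_i)/\|\chi(\alpha_i)\|$ is within $2\Lambda^{-2}\leq c_1^2/8$ of the orthogonal projection onto $E_{\alpha_i}$. Lemma \ref{ping} therefore applies with $c=c_1$, $v_i=E_{\alpha_i}$ and
\[
u_i=\frac{C_{i-1}E_{\alpha_i}}{\|C_{i-1}\|},\qquad B_i=\frac{C_{i-1}\,\chi(\alpha_i)}{\|C_{i-1}\|\,\|\chi(\alpha_i)\|}.
\]
The norm $\|\chi(\alpha_i)\|$ is at least $1$, and it equals $\Lambda^2$ when $\alpha_i=\fx_j^{\pm1}$. By Lemma \ref{reduced} we get, with an absolute constant $K$,
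\begin{equation}\label{chi}
\|\chi(\overline w)\|\geq(c_1/2)^{r+1}\prod_{i=0}^r\|C_i\|\prod_{i=1}^r\|\chi(\alpha_i)\|
\geq e^{-Kn}\Lambda^{2(n-k(w)-R_\lS(w))}.
\end{equation}
The homomorphism $\chi\circ\vartheta$ is built from the vectors $e_{\vartheta(\alpha)}$ exactly as $\chi$ is built from the $e_\alpha$. By \eqref{sym}, the bound \eqref{chi} thus holds for $\|\chi(\overline w)^{-1}\|$, with $R_\lT$ in place of $R_\lS$. Multiplying the two bounds gives \eqref{lower}.

If $w$ is perfect, then $\chi(\overline w)=\Theta(A_{f\fs f^{-1}})\chi(\ft)$ has norm at most $2\Lambda^{n-1}\cdot\Lambda/2=\Lambda^n$. The word $\widetilde w$ is a cyclic permutation of a perfect word, so the same symmetry gives $\rho(\chi(\overline w)^{-1})\leq\Lambda^n$. This proves \eqref{upper}.

It remains to check Zariski density. By \eqref{schottky}, $A_{\fx_0}$ and $A_{\fx_1}$ generate a free group of rank two, which is Zariski dense in $SL_2(\RR)$. So the Zariski closure $H$ of our semigroup contains $\pi(SL_2(\RR))$, whose Lie algebra $\mathfrak{so}(2,1)$ is that of the quadratic form $\det U$. The quotient $\mathfrak{sl}_3/\mathfrak{so}(2,1)$ is an irreducible module. Hence either $H=SL_3(\RR)$, or $H$ normalizes $\mathfrak{so}(2,1)$ and so preserves the cone $\{\det U=0\}$. The second case is impossible: $g_\lS$ is a multiple of $\Theta(A_\fs)\pi(A_\fy)$, and $\Theta(A_\fs)(uu^T)$ has rank two whenever $u\neq0$ is not an eigenvector of $A_\fs$.
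\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{second}}\label{s24}

Take $\varepsilon$ from Lemma \ref{count} and $K$ from Lemma \ref{matrices}. Choose $\Lambda\geq\Lambda_0$ and $\eta\in(0,1/20)$ such that
\[
\tfrac\varepsilon2\log\Lambda>K+1,\qquad 2\eta^{\varepsilon/4}\leq\tfrac15 .
\]
Give probability $(1-\eta)/4$ to each common letter, and share the mass $\eta$ equally among the rare letters in use. Let $\mu$ be the law of the matrix of a random letter. Then $G_n$ has the law of $g_w$, where $w$ consists of $n$ independent letters.

For even $n$ there are $2^{n/2-1}$ perfect words. Their total probability is at least
\[
2^{n/2-1}\Big(\frac{1-\eta}4\Big)^{n-2}\Big(\frac\eta4\Big)^2 .
\]
This exceeds $3^{-n}$ for large $n$, because $\sqrt2(1-\eta)/4>1/3$. So \eqref{upper} gives \eqref{m1}.

Next, $\PP(k(w)>\varepsilon n/4)\leq2^n\eta^{\varepsilon n/4}\leq5^{-n}$. If $k(w)\leq\varepsilon n/4$ and $F(g_w)\leq(a+1)n$, then \eqref{lower} forces $R(w)\geq(1-\varepsilon)n$. Each word has probability at most $4^{-n}$, so Lemma \ref{count} yields, for large $n$,
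\[
\PP\big(F(G_n)\leq(a+1)n\big)\leq5^{-n}+(1.1/4)^n\leq3.5^{-n}.
\]
This is \eqref{m3}.

Now apply \eqref{lower} to $w^j$, divide by $j$ and let $j\to\infty$. By \eqref{Rc} and Gelfand's formula,
\[
F_\infty(g_w)\geq an+\big(n-R_c(w)-2k(w)\big)\log\Lambda-Kn .
\]
The same argument, with the second assertion of Lemma \ref{count}, gives \eqref{m2}.

Since $F_\infty\geq0$ on $SL_d(\RR)$, the bounds \eqref{m1} and \eqref{m2} are incompatible with \eqref{LDP} for $U_n=F_\infty(G_n)/n$, the compact set $D=[0,a+\frac12]$ and the open set $O=(-\infty,a+1)\supset D$. The sequence $\lambda(G_n)/n$ is bounded, so by the contraction principle a weak LDP for it would give one for $U_n$. This proves Theorem \ref{main}.

For Corollary \ref{second}, take $d=4$ and an orthogonal $5\times5$ matrix $b$ whose first column is $(1,\dots,1)^T/\sqrt5$. Replace each atom $g$ of $\mu$ by $b(t\oplus g)b^{-1}$. For large $t$ these matrices are strictly positive, so they are the mean matrices of a BPRE, for instance with Poisson offspring. If also $t$ exceeds every $\|g\|$, the second largest modulus of an eigenvalue of their product is the spectral radius of the original product. \qed

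\begin{remark}\label{lazy}
Replace $\mu$ by $(1-\delta)\mu+\delta\,\delta_I$. Using at most one identity factor, \eqref{m1} gives, for all large $n$,
\[
\PP\big(F_\infty(G_n)\leq(a+\tfrac12)n\big)\geq\delta(1-\delta)^n3^{-n}.
\]
Fix $t>0$ with $(1-t)(a+1)\geq a+\frac34$ and $3.5^{1-t}\geq3.4$. Distinguishing whether or not there are more than $tn$ identity factors, we deduce from \eqref{m3} that
\[
\PP\big(F(G_n)\leq(a+\tfrac34)n\big)\leq2^n\delta^{tn}+3.4^{-n}.
\]
So for small $\delta$, $\lambda(G_n)/n$ does not satisfy the LDP with the rate function of $\kappa(G_n)/n$, even along a subsequence.
\end{remark}

\subsection{Proof of Theorem \ref{perron}}\label{s25}

Both sequences are bounded. For $x\in\RR$ let
\[
\overline J_\rho(x)=\lim_{\delta\downarrow0}\limsup_{n\to\infty}\frac1n\log q_n(\delta),\qquad q_n(\delta)=\PP\big(|n^{-1}\log\rho(G_n)-x|<\delta\big).
\]
Define $\underline J_\rho$ with $\liminf$, and $\overline J,\underline J$ in the same way for the norm. By \cite[Theorem 4.1.11]{DZ} it is enough to show that these four functions coincide.

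If $B$ has entries in $[1/C,C]$ and $g$ is non-negative, then $\rho(Bg)$ is comparable to $\|g\|$, because $\tr(Bg)/d\leq\rho(Bg)\leq\|Bg\|$. By \textbf{A1}, the product of the last $n_0$ factors is such a matrix $B$ with positive probability. Hence $\overline J\leq\overline J_\rho$ and $\underline J\leq\underline J_\rho$. It remains to prove that $\overline J_\rho\leq\underline J$.

Fix $\delta>0$ and $n>1/\delta$ with $q_n(\delta)>0$. Put two values of $G_n$ in the same class if they have the same zero entries, and the logarithms of their other entries have the same integer parts. There are at most $(Cn)^{d^2}$ classes. So some class has probability at least $q_n(\delta)(Cn)^{-d^2}$ and contains a matrix $g$ with $|n^{-1}\log\rho(g)-x|<\delta$.

By non-negativity, a product of $j$ matrices of this class lies entrywise between $e^{-j}g^j$ and $e^jg^j$. Fewer than $n$ further factors change the norm by a factor bounded in terms of $n$. Gelfand's formula now gives
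\[
\liminf_{l\to\infty}\frac1l\log\PP\big(|l^{-1}\log\|G_l\|-x|<3\delta\big)\geq\frac1n\log\big(q_n(\delta)(Cn)^{-d^2}\big).
\]
Take the upper limit in $n$, and then let $\delta\downarrow0$. \qed

\section{Harmonic moments of $|Z_n|$}\label{sec3}

Apart from Lemma \ref{gap}, we assume in this section \textbf{A1}, \textbf{A2} and $\gamma>0$. We write $\PP^\zeta$ and $\EE^\zeta$ when $Z_0=\zeta$. The aim is the following estimate.

\begin{theorem}\label{harm}
The process survives with positive probability. For all small $s>0$ there are $C>0$ and $\varrho\in(0,1)$ such that
\[
\EE\big[|Z_n|^{-s};\,Z_n\neq0\big]\leq C\varrho^n,\qquad n\geq0.
\]
\end{theorem}

\subsection{Auxiliary results}

Let $\om(g)$ and $\um(g)$ be the largest and the smallest column sums of a non-negative matrix $g$, and put
\[
\theta_n=\max_i\frac{\EE_\xi|N^i_{n,1}|^p}{(\EE_\xi|N^i_{n,1}|)^p},\qquad q_i=\PP_\xi(N^i_{0,1}\neq0).
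\]
By \textbf{A2}, $\EE\theta_0<\infty$. H\"older's inequality gives $1\leq\theta_0^{1/p}q_i^{1-1/p}$, and $m^i\geq q_i$. Hence
\begin{equation}\label{negmom}
(m^i)^{1-p}\leq q_i^{1-p}\leq\theta_0 .
\end{equation}
So $\om(M_0)$ and $1/\um(M_0)$ both have a moment of some positive order.

We may therefore use the spectral gap theorem of Le Page \cite{LP} and its analogue for non-negative matrices, which rests on the contraction property of \cite{Hen}; see \cite[Proposition 3.1]{XGL22}. Let $\mathcal X$ be the set of non-negative unit vectors under \textbf{A1}--\textbf{A2}, and the set of unit vectors modulo sign under \textbf{A3}. Let $\|\varphi\|_{\rm Lip}$ be the sum of the supremum norm and the Lipschitz constant of a function $\varphi$ on $\mathcal X$.

\begin{lemma}\label{gap}
Assume \textbf{A1}--\textbf{A2}, or \textbf{A3}. Then $L=e^\psi$ extends analytically to a complex disc centred at $0$. There is $\varrho<1$ such that, uniformly for $z$ in this disc, $x\in\mathcal X$ and Lipschitz $\varphi$,
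\[
\EE\Big[\|G_nx\|^z\varphi\Big(\frac{G_nx}{\|G_nx\|}\Big)\Big]=L(z)^n\,\Pi_z\varphi(x)+O\big(\varrho^n\|\varphi\|_{\rm Lip}\big),
\]
where $\Pi_z\varphi(x)=O(\|\varphi\|_{\rm Lip})$ does not depend on $n$.
\end{lemma}

As $\gamma>0$, we have $L(-s)<1$ for small $s>0$. Applying the lemma to the basis vectors gives, for such $s$,
\begin{equation}\label{negG}
\EE\,\um(G_n)^{-s}\leq C\varrho^n .
\end{equation}
Define the normalized population size $W_n=|Z_n|/|G_nZ_0|$.

\begin{lemma}\label{lln}
There is a function $\Xi$ of the environment, with a moment of some positive order, such that $\EE_\xi^\zeta|W_n-1|^p\leq\Xi\,|\zeta|^{1-p}$ for all $n$ and all $\zeta\neq0$. In particular, for small $s>0$,
\begin{equation}\label{lln2}
\sup_n\EE^\zeta\min\big(1,|W_n-1|^p\big)\leq C|\zeta|^{-s}.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
|Z_n|-|G_n\zeta|=\sum_{j<n}\sum_{i=1}^d\sum_{l=1}^{Z_j(i)}\Big(|G_{j+1,n}N^i_{j,l}|-\EE_\xi|G_{j+1,n}N^i_{j,l}|\Big).
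\]
For martingale differences, $\EE|\sum X_j|^p\leq2\sum\EE|X_j|^p$ by the inequality of von Bahr and Esseen \cite{vBE}. We use it under $\PP_\xi$, first across the generations and then within each one, and obtain
\[
\EE^\zeta_\xi\big||Z_n|-|G_n\zeta|\big|^p\leq16\sum_{j<n}|G_j\zeta|\,\theta_j\,\om(M_j)^p\,\om(G_{j+1,n})^p .
\]
Moreover $|G_n\zeta|\geq\um(G_{j+1,n})\um(M_j)|G_j\zeta|$ and $|G_j\zeta|\geq\um(G_j)|\zeta|$. So the asserted inequality holds with
\[
\Xi=16\sum_{j\geq0}\theta_j(D_jD_{j+1})^p\,\um(G_j)^{1-p},\qquad D_j=\sup_{n\geq j}\frac{\om(G_{j,n})}{\um(G_{j,n})}.
\]

The ratio $\om/\um$ is submultiplicative. If the entries of $B$ are positive and within a factor $b$ of one another, then $\om(gB)\leq b\,\um(gB)$ for every non-negative $g$. Let $\tau$ be the first positive multiple of $n_0$ for which $G_{\tau-n_0,\tau}$ is such a matrix $B$. For large $b$ it has a geometric tail, and
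\[
D_0\leq b\prod_{j<\tau}\frac{\om(M_j)}{\um(M_j)} .
\]
The Cauchy--Schwarz inequality on each event $\{\tau=k\}$ shows that $\EE D_0^\delta<\infty$ for small $\delta>0$. H\"older's inequality and \eqref{negG} then give $\EE\,\Xi^\delta<\infty$ for small $\delta>0$. Finally, \eqref{lln2} follows from $\min(1,\Xi|\zeta|^{1-p})\leq\Xi^\delta|\zeta|^{-\delta(p-1)}$.
\end{proof}

\subsection{Proof of Theorem \ref{harm}}

As in \cite{BB13,BD}, we treat large and small populations separately. We begin with a bound for one step.

Given $\zeta\neq0$, choose a type $i$ with $\zeta(i)\geq|\zeta|/d$, and let $B$ be the number of initial individuals of this type which have children. Under $\PP_\xi$ it is binomial with parameters $\zeta(i)$ and $q_i$, so $\EE_\xi(1+B)^{-1}\leq(\zeta(i)q_i)^{-1}$. On $\{Z_1\neq0\}$ we have $|Z_1|\geq(1+B)/2$. By Jensen's inequality and \eqref{negmom},
\[
\EE^\zeta\big[(|\zeta|/|Z_1|)^{p-1};Z_1\neq0\big]\leq(2d)^{p-1}\EE\theta_0 .
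\]
Under $\PP$ the process is a homogeneous Markov chain, and therefore
\begin{equation}\label{onestep}
\EE^\zeta\big[(|\zeta|/|Z_n|)^{p-1};Z_n\neq0\big]\leq C^n .
\end{equation}

Fix a small $s\in(0,p-1)$ and put $u_n(\zeta)=\EE^\zeta[(|\zeta|/|Z_n|)^s;Z_n\neq0]$. By \eqref{negG}, choose $k\geq1$ with $\EE\,\um(G_k)^{-s}\leq1/4$. H\"older's inequality and \eqref{onestep} give
\[
u_k(\zeta)\leq2\,\EE\,\um(G_k)^{-s}+C^k\,\PP^\zeta(W_k<1/2)^{1-s/(p-1)}.
\]
By \eqref{lln2}, $u_k(\zeta)\leq3/4$ for all but finitely many $\zeta$.

For any $\zeta\neq0$ we have $\EE^\zeta_\xi W_n=1$. So Lemma \ref{lln} and H\"older's inequality give
\[
\tfrac12\leq\EE^\zeta_\xi[W_n;W_n\geq\tfrac12]\leq(1+\Xi^{1/p})\,\PP^\zeta_\xi(W_n\geq\tfrac12)^{1-1/p}.
\]
Hence $\inf_n\PP^\zeta(W_n\geq1/2)>0$, and the process survives with positive probability. Since $|G_n\zeta|\to\infty$ in probability, the chain started at $\zeta$ is not tight. Thus no non-zero state is positive recurrent. It follows that $\PP^\zeta(Z_n=\zeta')\to0$ for every $\zeta'\neq0$, and so $u_n(\zeta)\to0$.

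Choose $k'\geq1$ with $u_{k'}(\zeta)\leq3/4$ for the finitely many states left out above. The numbers $U_n=\sup_{\zeta\neq0} u_n(\zeta)$ are finite by \eqref{onestep}. By the Markov property,
\[
U_n\leq\tfrac34\max(U_{n-k},U_{n-k'}),\qquad n\geq\max(k,k').
\]
So $U_n$ decays exponentially. \qed

\section{Proof of Cram\'er's expansions}\label{sec4}

In each case we show that the Laplace transform is multiplied by $L(z)$ at every step, up to an exponentially small error. For one type, the Fourier transform of $\log Z_n$ was studied in a similar way in \cite{BD}.

\subsection{Auxiliary results}

We allow the value $Y_n=-\infty$, and then set $e^{zY_n}=0$. A sequence $(Y_n)$ is called \emph{admissible} if, for some $\eta>0$ and all $n\geq1$,
\[
\EE\big[e^{\eta|Y_n|};\,Y_n>-\infty\big]\leq C^n .
\]
Two sequences are \emph{close} if, outside an event of probability $O(\varrho^n)$, they are both equal to $-\infty$ or differ by $O(\varrho^n)$. A sequence of functions of $z$ is \emph{negligible} if it is $O(\varrho^n)$ uniformly on some disc centred at $0$.

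\begin{lemma}\label{close}
If $(Y_n)$ and $(Y'_n)$ are admissible and close, then $\EE e^{zY_n}-\EE e^{zY_n'}$ is negligible.
\end{lemma}

\begin{proof}
Outside the exceptional event, $|e^{zY_n}-e^{zY'_n}|\leq C\varrho^n|e^{zY_n}|$. By the Cauchy--Schwarz and Jensen inequalities, the difference of the expectations is $O(\varrho^{n/2}C^{n|z|/\eta})$ for $|z|\leq\eta/2$.
\end{proof}

The next lemma is essentially the quasi-powers theorem of Hwang \cite{Hwang}. Its proof is Cram\'er's classical argument; see \cite{Petrov,GLM}.

\begin{lemma}\label{quasi}
Let $\sigma>0$. Let $(Y_n)$ be admissible, with $\inf_n\PP(Y_n>-\infty)>0$, and suppose that $\EE e^{zY_{n+1}}-L(z)\EE e^{zY_n}$ is negligible. Then $Y_n$, conditioned on $Y_n>-\infty$, satisfies Cram\'er's expansion.
\end{lemma}

\begin{proof}
On a small disc we have $|L(z)|>\varrho^{1/2}$, so $L(z)^{-n}\EE e^{zY_n}$ converges uniformly there. From now on we condition on $Y_n>-\infty$. Then $\EE e^{zY_n}=b_n(z)e^{n\psi(z)}$, where the $b_n$ are analytic and uniformly bounded, and $b_n(0)=1$. By Cauchy's inequality they are uniformly Lipschitz on a smaller disc.

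For small $s\geq0$, let $\PP_s$ have density $e^{sY_n}/\EE e^{sY_n}$, and put $\sigma_s^2=\psi''(s)$. Under $\PP_s$, the characteristic function of $T=Y_n-n\psi'(s)$ at $u$ is
\[
\exp\big\{-n\sigma_s^2u^2/2+O(n|u|^3)\big\}\,\big(1+O(|u|)\big),
\]
uniformly for small $s$ and $u$. By Esseen's smoothing inequality, the distribution function of $T/(\sigma_s\sqrt n)$ under $\PP_s$ is within $C/\sqrt n$ of $\Phi$.

Let $\Psi(y)=e^{y^2/2}(1-\Phi(y))$. The function $y\mapsto e^{-sy}\mathbf 1(y>0)$ has total variation at most $2$, so
\begin{align*}
\PP(Y_n>n\psi'(s))&=b_n(s)\,e^{n(\psi(s)-s\psi'(s))}\,\EE_s[e^{-sT};T>0]\\
&=b_n(s)\,e^{n(\psi(s)-s\psi'(s))}\big[\Psi(s\sigma_s\sqrt n)+O(n^{-1/2})\big].
\end{align*}
Take $t=x/\sqrt n$ and $s$ as in \eqref{series}. Then $b_n(s)=1+O(t)$ and $s\sigma_s\sqrt n=x(1+O(t))$. For $y\geq0$, $\Psi(y)$ is comparable to $(1+y)^{-1}$ and $|\Psi'(y)|\leq C(1+y)^{-2}$. So the bracket equals $\Psi(x)[1+O((1+x)/\sqrt n)]$. With \eqref{series}, this gives \eqref{cramer} for the upper tail. For the lower tail, apply the result to $-Y_n$ and $\psi(-z)$.
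\end{proof}

\subsection{Proof of Theorem \ref{cramerZ}}

Let $Y_n=\log|Z_n|$. Given $n$, put $k=\lfloor n/2\rfloor$ and
\[
Y_j'=\log|G_{k,j}Z_k|,\qquad j\in\{n,n+1\}.
\]
These sequences are admissible. Indeed, when finite they satisfy $Y_j\geq0$ and $Y_j'\geq\log\um(G_{k,j})$, and both $e^{Y_j}$ and $e^{Y_j'}$ have quenched mean $|G_jZ_0|$.

On $\{Z_k=0\}$ we have $Y_j=Y'_j=-\infty$. By the Markov property, \eqref{lln2} and Theorem \ref{harm},
\[
\EE\Big[\min\Big(1,\Big|\frac{|Z_j|}{|G_{k,j}Z_k|}-1\Big|^p\Big);Z_k\neq0\Big]\leq C\,\EE\big[|Z_k|^{-s};Z_k\neq0\big]\leq C\varrho^k .
\]
By Markov's inequality, $Y_j$ and $Y'_j$ are close.

Now condition on $Z_k$ and apply Lemma \ref{gap} with $x=Z_k/\|Z_k\|$ and $\varphi(y)=|y|^z$. The main terms cancel, which leaves
\[
\big|\EE e^{zY'_{n+1}}-L(z)\EE e^{zY'_n}\big|\leq C\varrho^{n-k}\,\EE\big[|Z_k|^{|z|};Z_k\neq0\big].
\]
The right-hand side is negligible. Lemmas \ref{close} and \ref{quasi} complete the proof. \qed

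\subsection{Proof of Theorem \ref{cramerrho}}

We use two classical consequences of \textbf{A3}; see \cite[Chapters 13 and 14]{BQ}. First, there is $c>0$ such that
\begin{equation}\label{f1}
\PP\big(\kappa_1(G_n)-\kappa_2(G_n)\leq cn\big)\leq Ce^{-cn}.
\end{equation}
Second, for every $\varepsilon>0$ there are $C>0$ and $\varrho<1$ such that, for all unit vectors $u,v$,
\begin{equation}\label{f2}
\PP\big(|\langle v,G_nu\rangle|\leq e^{-\varepsilon n}\|G_n\|\big)\leq C\varrho^n .
\end{equation}

Let $k=\lfloor n/2\rfloor$, $j\in\{n,n+1\}$ and $H=G_{k,j}$. The singular value decomposition gives $G_k=\|G_k\|(uv^T+E)$, where the unit vectors $u,v$ depend only on $G_k$. By \eqref{f1}, $\|E\|\leq e^{-ck}$ outside an event of exponentially small probability. In that case
\[
\big|\tr G_j-\|G_k\|\langle v,Hu\rangle\big|\leq d\,e^{-ck}\|H\|\,\|G_k\|,
\]
and all the eigenvalues of $G_j$ but one have modulus at most $\|\wedge^2G_j\|^{1/2}\leq e^{-ck/2}\|H\|\,\|G_k\|$. Consequently
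\begin{equation}\label{approx}
\begin{aligned}
\big|\rho(G_j)-\|G_k\|\,|\langle v,Hu\rangle|\big|&\leq2d\,e^{-ck/2}\|H\|\,\|G_k\|,\\
\big|\|G_j\|-\|G_k\|\,\|Hu\|\big|&\leq e^{-ck}\|H\|\,\|G_k\| .
\end{aligned}
\end{equation}

Choose $\varepsilon\in(0,c/8)$ with $\varrho^{1/2}e^{2\varepsilon}<1$, where $\varrho$ is the constant of Lemma \ref{gap}. Put
\[
Y_j'=\log\|G_k\|+\log\|Hu\|+\log\max\Big(e^{-\varepsilon n},\frac{|\langle v,Hu\rangle|}{\|Hu\|}\Big).
\]
By \textbf{A3}, the sequences $\log\rho(G_j)$ and $Y_j'$ are admissible. They are close by \eqref{f2} and \eqref{approx}, since $H$ is independent of $(u,v)$.

For $|z|\leq1$, the function $\varphi(y)=\max(e^{-\varepsilon n},|\langle v,y\rangle|)^z$ satisfies $\|\varphi\|_{\rm Lip}\leq Ce^{2\varepsilon n}$. Conditioning on $G_k$ and using Lemma \ref{gap}, we obtain
\[
\big|\EE e^{zY'_{n+1}}-L(z)\EE e^{zY'_n}\big|\leq C\varrho^{n-k}e^{2\varepsilon n}\,\EE\|G_k\|^{\operatorname{Re}z},
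\]
which is negligible. Lemmas \ref{close} and \ref{quasi} give the expansion for $\log\rho(G_n)$. For $\log\|G_n\|$, omit the last term of $Y_j'$ and take $\varphi=1$. \qed

\begin{thebibliography}{99}

\bibitem{AK} K. B. Athreya and S. Karlin, On branching processes with random environments I, II, \emph{Ann. Math. Statist.} 42 (1971).

\bibitem{vBE} B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\leq r\leq2$, \emph{Ann. Math. Statist.} 36 (1965).

\bibitem{BB09} V. Bansaye and J. Berestycki, Large deviations for branching processes in random environment, \emph{Markov Process. Related Fields} 15 (2009).

\bibitem{BB13} V. Bansaye and C. B\"oinghoff, Lower large deviations for supercritical branching processes in random environment, \emph{Proc. Steklov Inst. Math.} 282 (2013).

\bibitem{BQ} Y. Benoist and J.-F. Quint, \emph{Random Walks on Reductive Groups}, Springer, 2016.

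\bibitem{BMSS} A. Boulanger, P. Mathieu, C. Sert and A. Sisto, Large deviations for random walks on Gromov-hyperbolic spaces, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 56 (2023).

\bibitem{BD} D. Buraczewski and E. Damek, Limit theorems for supercritical branching processes in random environment, \emph{Bernoulli} 28 (2022).

\bibitem{CSXZ} Z.-J. Cai, Q.-M. Shao, H. Xiao and Z.-S. Zhang, Berry--Esseen bounds for products of random matrices under a $2+\delta$ polynomial moment, arXiv:2610.33342.

\bibitem{CZ} P. Chen and M. Zhang, Left tail asymptotics for the density of supercritical branching processes in random environment, arXiv:2610.25848.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{GLM} I. Grama, Q. Liu and E. Miqueu, Berry--Esseen's bound and Cram\'er's large deviation expansion for a supercritical branching process in a random environment, \emph{Stochastic Process. Appl.} 127 (2017).

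\bibitem{GLP} I. Grama, Q. Liu and E. Pin, Cram\'er type moderate deviation expansion for supercritical multi-type branching processes in random environments, preprint.

\bibitem{GQX} I. Grama, J.-F. Quint and H. Xiao, Local limit theorem for the operator norm of products of random matrices, arXiv:2607.19873.

\bibitem{Hen} H. Hennion, Limit theorems for products of positive random matrices, \emph{Ann. Probab.} 25 (1997).

\bibitem{HL} C. Huang and Q. Liu, Moments, moderate and large deviations for a branching process in a random environment, \emph{Stochastic Process. Appl.} 122 (2012).

\bibitem{Hwang} H.-K. Hwang, Large deviations for combinatorial distributions I: Central limit theorems, \emph{Ann. Appl. Probab.} 6 (1996).

\bibitem{LP} \'E. Le Page, Th\'eor\`emes limites pour les produits de matrices al\'eatoires, in \emph{Probability Measures on Groups}, Lecture Notes in Math. 928, Springer, 1982.

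\bibitem{Petrov} V. V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.

\bibitem{Sert} C. Sert, Large deviation principle for random matrix products, \emph{Ann. Probab.} 47 (2019).

\bibitem{SW} W. L. Smith and W. E. Wilkinson, On branching processes in random environments, \emph{Ann. Math. Statist.} 40 (1969).

\bibitem{Tits} J. Tits, Free subgroups in linear groups, \emph{J. Algebra} 20 (1972).

\bibitem{XGL21} H. Xiao, I. Grama and Q. Liu, Berry--Esseen bounds and moderate deviations for random walks on $GL_d(\RR)$, \emph{Stochastic Process. Appl.} 142 (2021).

\bibitem{XGL22} H. Xiao, I. Grama and Q. Liu, Berry--Esseen bound and precise moderate deviations for products of random matrices, \emph{J. Eur. Math. Soc.} 24 (2022).

\bibitem{XGLpos} H. Xiao, I. Grama and Q. Liu, Edgeworth expansion and large deviations for the coefficients of products of positive random matrices, preprint, 2022.

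\end{thebibliography}

\end{document}
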